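\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newcommand{\id}{\mathsf{id}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[A sharp CLT for wreath products]{A sharp CLT for wreath products with an acylindrically hyperbolic base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $A$ be a finitely generated group and $H$ a finitely generated acylindrically hyperbolic group. For every word metric on $A\wr H$, we show that a non-elementary random walk with a finite first moment satisfies the Central Limit Theorem for the distance to the identity if and only if it has a finite second moment. We also obtain the invariance principle, the asymptotics of the central moments, uniform deviation inequalities, and stable limit laws. Chaudkhari, Gorski and Silva had proved the Central Limit Theorem for standard word metrics under a finite exponential moment.
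\end{abstract}
\maketitle

\section{Introduction}

A sum of i.i.d.\ real random variables satisfies the Central Limit Theorem (CLT) on the scale $\sqrt n$ exactly when the summands have finite variance. For a random walk on a group, one may ask whether the same condition governs the fluctuations of the distance travelled.

Let $G$ be a finitely generated group with a word metric $d$, and write $|g|=d(\id_G,g)$. Let $Z_n=g_1\cdots g_n$, where the $g_i$ are independent with law $\mu$. By the moments of $\mu$ we mean those of $|g_1|$. When the first moment is finite, the \emph{drift} $\ell=\lim_n\E|Z_n|/n$ is finite, and the question concerns the behavior of $|Z_n|-\ell n$.

We study this question on $G=A\wr H=\bigoplus_HA\rtimes H$, where $H$ is acylindrically hyperbolic. Chaudkhari, Gorski and Silva \cite[Theorem 1.1 and Corollary 5.6]{CGS} proved a CLT on these groups when $\mu$ is symmetric, has a finite exponential moment, and has a non-elementary projection to $H$. Their metric is \emph{standard}, meaning that each generator either moves the lamplighter or changes the lamp at its position. For finite $A$, they also bounded the $p$-th central moment of $|Z_n|$ by $Cn^{p/2}(\log n)^{5p}$. Our main result gives the optimal moment condition, allows every word metric, and removes the logarithms. Throughout, $\mathcal N$ is a standard Gaussian random variable.

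\begin{thm}\label{thm:main}
Let $A$ be a finitely generated group, let $H$ be a finitely generated acylindrically hyperbolic group, and let $d$ be the word metric of any finite symmetric generating set of $G=A\wr H$. Let $\mu$ be a probability measure on $G$ with a finite first moment whose projection to $H$ is non-elementary. Then $\ell>0$, and the following are equivalent.
\begin{enumerate}
\item[(a)] The measure $\mu$ has a finite second moment.
\item[(b)] The sequence $(|Z_n|-\ell n)/\sqrt n$ converges in law to $\sigma\mathcal N$ for some $\sigma\ge0$.
\item[(c)] The sequence $(|Z_n|-c_n)/\sqrt n$ is tight for some real numbers $c_n$.
\end{enumerate}
When these conditions hold, so do the following statements.
\begin{enumerate}
\item[(i)] The sequence $\E|Z_n|-\ell n$ is bounded, and the linear interpolation of $k/n\mapsto(|Z_k|-\ell k)/\sqrt n$ converges in law in $C[0,1]$ to $\sigma$ times a standard Brownian motion.
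\item[(ii)] For every $p>0$ such that $\mu$ has a finite $p$-th moment,
\[
\lim_{n\to\infty}n^{-p/2}\,\E\big||Z_n|-\E|Z_n|\big|^p=\sigma^p\,\E|\mathcal N|^p.
\]
\item[(iii)] We have $\sigma=0$ if and only if $\sup_n\E\big||Z_n|-\ell n\big|<\infty$. If the semigroup generated by the support of $\mu$ contains $\id_G$, for instance if $\mu$ is symmetric, then $\sigma>0$.
\end{enumerate}
\end{thm}

Some condition is needed for $\sigma>0$. If $H$ is free on $a,b$ and $\mu$ is uniform on $\{a,b\}$, then $|Z_n|=n$ in the corresponding standard metric.

The proof rests on estimates for the \emph{defect}
\[
\Psi_{m,n}=|Z_m|+d(Z_m,Z_{m+n})-|Z_{m+n}|.
\]
Under an exponential moment, \cite[Theorem 5.1]{CGS} bounds $\E\Psi_{m,n}^p$ by $C\log(m+n)^{5p}$. Our bounds do not depend on $m$ and $n$.

\begin{thm}\label{thm:dev}
In the setting of Theorem \ref{thm:main}, put $F(s)=\sup_{m,n}\Pb(\Psi_{m,n}>s)$. If $\mu$ has a finite $p$-th moment with $p\ge2$, then $\int_0^\infty s^{p-2}F(s)\,ds<\infty$. If $\mu$ has a finite exponential moment, then $F(s)\le Ce^{-s/C}$ for some $C>0$.
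\end{thm}

When the variance is infinite, the distance inherits the limit law of the sum of the lengths of the increments. In particular, this gives stable limit laws.

\begin{thm}\label{thm:stable}
In the setting of Theorem \ref{thm:main}, suppose that $\mu$ has an infinite second moment, and that $(|g_1|+\dots+|g_n|-b_n)/a_n$ converges to a non-degenerate law for some $a_n>0$ and $b_n\in\R$. Then $(|Z_n|-c_n)/a_n$ converges to the same law for suitable $c_n\in\R$.
\end{thm}

There are two obstacles. First, the proof in \cite{CGS} expresses the standard word length through the Traveling Salesman Problem in $H$. This formula is unavailable for general generators, which may disturb lamps as they move. We work with geodesics in $G$ directly. At a level of $H$ where a geodesic spends a bounded time, acylindricity confines all its visits to a bounded set. The geodesic can then be cut and reordered at a bounded cost. This limits the time it spends near the origin, which produces another such level at half the scale. An induction on scales bounds the defect, with no need for geodesic tracking.

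Second, a finite second moment only gives us an integrable tail for the defect, whereas the CLT criterion of Mathieu and Sisto \cite[Theorem 4.2]{MS} asks for bounded second moments. We prove that an integrable tail is enough, on any group (Theorem \ref{thm:criterion}). The reason is that the defects at different dyadic scales are almost orthogonal.

\subsection{Background}
On free groups, the CLT goes back to Sawyer and Steger \cite{SS} and Ledrappier \cite{Led}. On hyperbolic groups, Bj\"orklund \cite{Bj} treated the Green metric, and Benoist and Quint \cite{BQ} treated word metrics under a finite second moment. Their martingale method also relies on an integrability property of Gromov products. Mathieu and Sisto \cite{MS} covered word metrics on all acylindrically hyperbolic groups under an exponential moment. Choi proved the CLT and its converse on hyperbolic spaces and Teichm\"uller spaces \cite{Choi1}. He then obtained the CLT under a second moment in the presence of suitable contracting elements, including for word metrics on mapping class groups \cite{Choi2}. Simple random walks on groups with superlinear-divergent geodesics are treated in \cite{CCHR}. We assume no contraction property in the Cayley graph, and to our knowledge Theorem \ref{thm:main} is new for general $H$ even when $A$ is trivial.

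For wreath products over $\Z$ and $\Z^2$, limit laws were found by Erschler and Zheng \cite{EZ}. Gilch and Oppelmayer \cite{GO} recently proved a law of large numbers for lamplighter walks over free products of graphs. For acylindrically hyperbolic bases, \cite{CGS} is the strongest earlier result we know.

Several ideas below come from these works and others. Reordering the excursions of a tour on the two sides of a cut is the idea of \cite[Lemma 4.1]{CGS}. The dyadic decomposition into defects comes from \cite{MS}, as does the use of acylindricity to compare paths in $H$ through their progress in a hyperbolic space. Lemma \ref{lem:escape} is a form of Gou\"ezel's escape estimate \cite{Gou}; we give a short proof modelled on the averaging argument of Powers \cite{Pow}.

\subsection{Organization}
Section \ref{sec:prelim} fixes notation and states the results we quote. Section \ref{sec:prob} derives limit theorems from an integrable tail for the defect. Section \ref{sec:det} contains the deterministic estimate. In Section \ref{sec:final} we apply it to the random walk and prove the three theorems above, treating infinite variance in Subsection \ref{sec:infinite}.

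\section{Preliminaries}\label{sec:prelim}

\subsection{Wreath products and paths}
An element $g\in G=A\wr H$ is a pair $(f_g,\bar g)$, consisting of a finitely supported \emph{lamp configuration} $f_g\colon H\to A$ and a \emph{position} $\bar g\in H$. Multiplying $g$ on the right by $(f,h)$ moves the position to $\bar gh$ and multiplies the lamp at each $y$ on the right by $f(\bar g^{-1}y)$.

Let $S$ be the generating set defining $d$. Choose a finite symmetric generating set of $H$ that contains $h$ and the support of $f$ for every $(f,h)\in S$, and let $d_H$ be its word metric. A \emph{path} is a sequence $\alpha=(\alpha_0,\dots,\alpha_l)$ in $G$ with $\alpha_i^{-1}\alpha_{i+1}\in S$. Its \emph{step} from $\alpha_i$ to $\alpha_{i+1}$ is \emph{taken at} $\bar\alpha_i$. A step taken at $x$ moves the position by at most $1$, and changes only lamps within distance $1$ of $x$.

\subsection{Acylindrically hyperbolic groups}
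Let $(X,\rho)$ be a geodesic space with a base point $o$, and write $(x|y)_p=\frac12(\rho(p,x)+\rho(p,y)-\rho(x,y))$. The space is \emph{$\delta$-hyperbolic} if
\begin{equation}\label{eq:hyp}
(x|z)_p\ge\min\{(x|y)_p,(y|z)_p\}-\delta\qquad\text{for all }x,y,z,p\in X.
\end{equation}
An isometric action is \emph{acylindrical} if for every $\epsilon>0$ there are $r,N$ such that, whenever $\rho(p,q)\ge r$, at most $N$ group elements move both $p$ and $q$ by at most $\epsilon$. A group is \emph{acylindrically hyperbolic} if it is not virtually cyclic and acts acylindrically, with unbounded orbits, on a geodesic hyperbolic space.

We fix such an action of $H$ on $X$. A measure on $H$ is \emph{non-elementary} if the semigroup generated by its support contains two loxodromic elements with disjoint sets of fixed points at infinity. By \cite[Theorem 1.1]{Osin}, two loxodromic elements that generate a free group of rank two have this property, so the measures of \cite{CGS} are included.

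After rescaling $\rho$, we may and do assume that
\[
\delta=\tfrac13\qquad\text{and}\qquad\rho(xo,yo)\le d_H(x,y)\quad\text{for all }x,y\in H.
\]
Since $e^{2\delta}\le2$, we have the standard chain inequality
\begin{equation}\label{eq:chain}
e^{-(x_0|x_l)_p}\le2\sum_{i=0}^{l-1}e^{-(x_i|x_{i+1})_p}\qquad(l\ge1).
\end{equation}
To prove it, choose a term such that the terms before it, and also those after it, add up to at most half of the sum. Apply induction to these two parts, and then apply \eqref{eq:hyp} twice.

The \emph{height function} with poles $p_-,p_+\in X$ is $\phi(q)=(q|p_+)_o-(q|p_-)_o$. It differs from $\frac12(\rho(q,p_-)-\rho(q,p_+))$ by a constant. Hence it is $1$-Lipschitz, $\phi(o)=0$, and $\phi(p_-)\le\phi\le\phi(p_+)$. Moreover,
\begin{equation}\label{eq:height}
\phi(q)-\phi(p)=(q|p_+)_p-(q|p_-)_p\qquad\text{for all }p,q\in X.
\end{equation}
We write $\phi(x)=\phi(xo)$ for $x\in H$ and $\phi(g)=\phi(\bar g)$ for $g\in G$. A step taken at $x$ has height $\phi(x)$. For $I\subset\R$, the number of steps of a path $\alpha$ with height in $I$ is denoted by $|\alpha|_I$.

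\subsection{Random walks}
We put
\[
\xi_i=|g_i|,\quad\xi=\xi_1,\quad L_n=\xi_1+\dots+\xi_n,\quad Q_{i,j}=d(Z_i,Z_j),\quad Q_n=|Z_n|.
\]
For a random variable $Y$, we write $Y^\circ=Y-\E Y$ and denote its variance by $\V(Y)$. The triangle inequality gives
\begin{equation}\label{eq:trivial}
0\le\Psi_{m,n}\le2\min\{L_m,\,L_{m+n}-L_m\},
\end{equation}
and the two variables in the minimum are independent.

We quote the existence of Schottky sets.

\begin{prop}[{\cite[Corollary 3.13]{Gou}}]\label{prop:schottky}
Let $\bar\mu$ be a non-elementary measure on $H$ and let $\eta>0$. There is $C_0>0$ such that for every $D_0>0$ there are $n_0\ge1$ and a non-empty finite subset $\mathcal S$ of the support of $\bar\mu^{*n_0}$ with the following properties. Every $s\in\mathcal S$ satisfies $\rho(o,so)\ge D_0$. For all $x,y\in X$, each of the inequalities $(x|sy)_o\le C_0$ and $(x|s^{-1}y)_o\le C_0$ holds for a proportion at least $1-\eta$ of the $s\in\mathcal S$.
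\end{prop}

We also need two classical facts about the maximum of a real random walk.

\begin{prop}[\cite{KW,King}]\label{prop:queue}
Let $K>\E\xi$ and $W=\sup_{j\ge0}(L_j-Kj)$. If $\E\xi^p<\infty$ with $p\ge2$, then $\E W^{p-1}<\infty$ and
\[
\E W\le\frac{\V(\xi)}{2(K-\E\xi)}.
\]
\end{prop}

Finally, for independent centered variables $Y_j$ and $q\ge2$, the Marcinkiewicz--Zygmund inequality gives
\begin{equation}\label{eq:MZ}
\|Y_1+\dots+Y_N\|_q\le C_q\sqrt N\max_j\|Y_j\|_q.
\end{equation}

\section{Integrable deviation bounds and their consequences}\label{sec:prob}

In this section $G$ may be any countable group with a left-invariant metric. We assume throughout the section that
\begin{equation}\label{eq:standing}
\E\xi^2<\infty\qquad\text{and}\qquad D:=\int_0^\infty F(s)\,ds<\infty,
\end{equation}
where $F(s)=\sup_{m,n}\Pb(\Psi_{m,n}>s)$. Then $\E Q_n$ is subadditive and $\E Q_n-D$ is superadditive, so
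\begin{equation}\label{eq:mean}
\ell n\le\E Q_n\le\ell n+D.
\end{equation}

\subsection{The central limit theorem}

\begin{thm}\label{thm:criterion}
Under \eqref{eq:standing}, there is $\sigma\ge0$ such that $\V(Q_n)/n\to\sigma^2$ and $(Q_n-\ell n)/\sqrt n$ converges in law to $\sigma\mathcal N$. If moreover $\E\xi^p<\infty$ and $\sup_{m,n}\E\Psi_{m,n}^{p-1}<\infty$ for some $p>2$, then $\|Q_n^\circ\|_p/\sqrt n\to\sigma\|\mathcal N\|_p$.
\end{thm}

We keep track of the constants, since they matter in Subsection \ref{sec:infinite}. Fix $\mm\ge\max\{1,\E\xi\}$ and put
\[
V=D+(\E\xi^{3/2})^2,\qquad\psi_i(q)=\max_{m,n\le2^i}\|\Psi_{m,n}\|_q.
\]

\begin{lem}\label{lem:scales}
For $1<q<3$ we have $\sum_{i\ge0}2^{-i(q-1)}\psi_i(q)^q\le CV$, where $C$ depends only on $q$ and $\mm$.
\end{lem}

\begin{proof}
Let $h(s)=\E\min\{\xi/s,1\}^2$ and $s_i=4\mm2^i$. Suppose that $m\le2^i$ and $s\ge s_i$, so that $\E L_m\le s/4$. Truncating the $\xi_j$ at $s$ and using Chebyshev's inequality gives
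\[
\Pb(2L_m>s)\le2^i\,\Pb(\xi>s)+16\cdot2^ih(s)\le17\cdot2^ih(s).
\]
By \eqref{eq:trivial} and independence,
\[
\psi_i(q)^q\le\int_0^{s_i}qs^{q-1}F(s)\,ds+17^2\,4^i\int_{s_i}^\infty qs^{q-1}h(s)^2\,ds.
\]
We have $\sum_{i:s_i\ge s}2^{-i(q-1)}\le Cs^{1-q}$ and $\sum_{i:s_i\le s}2^{i(3-q)}\le Cs^{3-q}$. The sum in the statement is therefore at most $CD+C\int_0^\infty s^2h(s)^2ds$. For $0\le a\le b$,
\[
\int_0^\infty s^2\min\{a/s,1\}^2\min\{b/s,1\}^2ds\le a^2\int_0^\infty\min\{b/s,1\}^2ds=2a^2b\le2(ab)^{3/2}.
\]
Applying this to two independent copies of $\xi$ gives $\int_0^\infty s^2h(s)^2ds\le2(\E\xi^{3/2})^2$.
\end{proof}

Fix $n$. The \emph{intervals of level $i$} are the non-empty sets $(j2^i,(j+1)2^i]\cap(0,n]$. Let $\Sigma_i=\Sigma_i(n)$ be the sum of $Q_{a,b}$ over the intervals $(a,b]$ of level $i$. Thus $\Sigma_0=L_n$, and $\Sigma_i=Q_n$ once $2^i\ge n$.

For $2^i<n$, the difference $\Delta_i=\Sigma_i-\Sigma_{i+1}$ is a sum of independent terms, one for each interval of level $i+1$. There are $\lceil n/2^{i+1}\rceil\le n/2^i$ of them. Each depends only on the increments in its interval, and is distributed as some $\Psi_{m,m'}$ with $0\le m,m'\le2^i$.

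\begin{lem}\label{lem:variance}
There are numbers $\epsilon_r\to0$ such that $\V(\Sigma_r-Q_n)\le\epsilon_rn$ for all $r\ge0$ and $n\ge1$. Moreover, $\V(L_n-Q_n)\le CVn$, where $C$ depends only on $\mm$.
\end{lem}

\begin{proof}
Put $a_k=2^{-2k/5}\psi_k(5/3)$ and $b_i=2^{-3i/5}\psi_i(5/2)$. By Lemma \ref{lem:scales}, both $\sum a_k^{5/3}$ and $\sum b_i^{5/2}$ are at most $CV$.

Let $i\le k$ and $2^k<n$. A term of $\Delta_k$ is independent of all the terms of $\Delta_i$ except those coming from its own interval, of which there are at most $2^{k-i}$. H\"older's inequality and \eqref{eq:MZ} give
\[
|\operatorname{Cov}(\Delta_i,\Delta_k)|\le C\,\frac n{2^k}\,\psi_k(5/3)\,2^{(k-i)/2}\,\psi_i(5/2)=Cn\,2^{-(k-i)/10}a_kb_i.
\]
Now $\Sigma_r-Q_n$ is the sum of the $\Delta_i$ with $i\ge r$. We sum the covariances, using H\"older's inequality for each fixed value of $k-i$, and obtain
\[
\V(\Sigma_r-Q_n)\le Cn\Big(\sum_{k\ge r}a_k^{5/3}\Big)^{3/5}\Big(\sum_{i\ge r}b_i^{5/2}\Big)^{2/5}.
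\]
Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
For fixed $r$, the variable $\Sigma_r$ is a sum of $\lfloor n/2^r\rfloor$ independent copies of $Q_{2^r}$ and a remainder bounded in $L^2$. Put $\sigma_r^2=2^{-r}\V(Q_{2^r})$. Then $\Sigma_r^\circ/\sqrt n$ converges in law to $\sigma_r\mathcal N$, and its variance tends to $\sigma_r^2$. Lemma \ref{lem:variance} gives $|\sigma_r-\sigma_{r'}|\le\sqrt{\epsilon_r}+\sqrt{\epsilon_{r'}}$, so $\sigma_r$ has a limit $\sigma$. The approximation in that lemma is uniform in $n$. Letting $r\to\infty$ and using \eqref{eq:mean} proves the first assertion.

Now let $p>2$, $m,n\le2^i$ and $s_i=4\mm2^i$. If $\Psi_{m,n}>s_i$, then by \eqref{eq:trivial} both $L_m^\circ$ and $(L_{m+n}-L_m)^\circ$ are at least $\Psi_{m,n}/4$. By \eqref{eq:MZ} and Chebyshev's inequality,
\[
\E\Psi_{m,n}^p\le s_i\,\E\Psi_{m,n}^{p-1}+4^p\,\E|L_m^\circ|^p\,\Pb(L_n^\circ>s_i/4)\le C\big(2^i+2^{ip/2-i}\big).
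\]
Hence $\sum_i2^{-i/2}\psi_i(p)<\infty$. Since $\|\Delta_i^\circ\|_p\le C\sqrt n\,2^{-i/2}\psi_i(p)$ by \eqref{eq:MZ}, we get
\[
\lim_{r\to\infty}\sup_n\|\Sigma_r^\circ-Q_n^\circ\|_p/\sqrt n=0.
\]
For i.i.d.\ variables in $L^p$, the $p$-th absolute moments converge in the CLT \cite{vB}. Thus $\|\Sigma_r^\circ\|_p/\sqrt n\to\sigma_r\|\mathcal N\|_p$, and the second assertion follows.
\end{proof}

\subsection{The variance and the invariance principle}

\begin{prop}\label{prop:sigma}
Under \eqref{eq:standing}, $\sigma=0$ if and only if $\sup_k\E|Q_k-\ell k|<\infty$. If $\ell>0$ and $\mu^{*k}(\id_G)>0$ for some $k\ge1$, then $\sigma>0$.
\end{prop}

\begin{proof}
Let $n=Nk$. Let $\mathcal F_j$ be generated by the $j$-th block of $k$ increments, and put $Y_j=\E[Q_n^\circ\mid\mathcal F_j]$. The $Y_j$ are projections of $Q_n^\circ$ on mutually orthogonal subspaces, so
\begin{equation}\label{eq:bessel}
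\V(Q_n)\ge\sum_{j=1}^N\|Y_j\|_2^2.
\end{equation}
The variable $Q_{(j-1)k}+Q_{(j-1)k,jk}+Q_{jk,n}-Q_n$ is a sum of two defects, so its $L^1$ norm is at most $2D$. It follows that $\|Y_j\|_2\ge\|Y_j\|_1\ge\E|Q_k^\circ|-4D$. Letting $N\to\infty$ in \eqref{eq:bessel} gives $\E|Q_k^\circ|\le\sigma\sqrt k+4D$. With \eqref{eq:mean}, this proves one direction of the equivalence. The other follows from the CLT.

For the last assertion, replace $k$ by a multiple with $\ell k\ge D+1$. On the event that the $j$-th block has product $\id_G$, we have $Y_j=\E Q_{n-k}-\E Q_n\le D-\ell k\le-1$. Thus \eqref{eq:bessel} gives $\sigma^2\ge\mu^{*k}(\id_G)/k>0$.
\end{proof}

\begin{prop}\label{prop:donsker}
Assume \eqref{eq:standing}, and suppose that
\[
\Psi_n^*:=\max_{0\le i\le k\le j\le n}(Q_{i,k}+Q_{k,j}-Q_{i,j})
\]
satisfies $\Psi_n^*/\sqrt n\to0$ in probability. Then the invariance principle in Theorem \ref{thm:main}(i) holds.
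\end{prop}

\begin{proof}
Put $\tilde Q_{i,j}=Q_{i,j}-\ell(j-i)$. The increment $\tilde Q_{0,j}-\tilde Q_{0,i}$ differs from $\tilde Q_{i,j}$ by at most $\Psi_n^*$, and the variables $\tilde Q_{i,j}$ of disjoint intervals are independent. Theorem \ref{thm:criterion} therefore gives the finite-dimensional limits.

For tightness we use Ottaviani's argument. Fix $\epsilon>0$ and let $m=\lfloor\eta n\rfloor$. Since $\E\tilde Q_{0,k}^2\le Ck$, for small $\eta$ we have $\Pb(|\tilde Q_{k,m}|\le\epsilon\sqrt n)\ge\frac12$ for all $k\le m$. Conditioning on the first $k$ with $|\tilde Q_{0,k}|>3\epsilon\sqrt n$ gives
\[
\Pb\Big(\max_{k\le m}|\tilde Q_{0,k}|>3\epsilon\sqrt n\Big)\le2\,\Pb(|\tilde Q_{0,m}|>\epsilon\sqrt n)+2\,\Pb(\Psi_n^*>\epsilon\sqrt n).
\]
The upper limit of the right side as $n\to\infty$ is at most $2\,\Pb(\sigma|\mathcal N|\ge\epsilon/\sqrt\eta)$, which is $o(\eta)$ as $\eta\to0$. Split $[0,n]$ into at most $2/\eta$ intervals of length at most $m$. A union bound over them, together with the comparison of increments above, gives the modulus of continuity criterion for tightness in $C[0,1]$.
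\end{proof}

\section{Deterministic upper bounds on the defect of a word metric}\label{sec:det}

We return to $G=A\wr H$. Constants in this section may depend on $S$, on $d_H$ and on the action on $X$. Any other dependence is indicated.

\begin{prop}\label{prop:det}
For every $K\ge1$ there is a constant $C(K)$ with the following property. Let $u,v\in G$, let $\phi$ be the height function with poles $p_-=\bar uo$ and $p_+=\bar vo$, and let $\omega^-$ and $\omega^+$ be paths from $\id_G$ to $u$ and to $v$, respectively. Suppose that, for some $B\ge0$,
\[
M(t):=|\omega^+|_{(-\infty,t]}+|\omega^-|_{[-t,\infty)}\le Kt+B\qquad\text{for all }t\ge0.
\]
Then $|u|+|v|-d(u,v)\le6B+C(K)$.
\end{prop}

The coefficient of $B$ does not depend on $K$. This will give the converse to the CLT. The proof uses two lemmas, and acylindricity enters only through the first.

\begin{lem}\label{lem:narrow}
There are a constant $\theta>0$ and a function $R\colon\mathbb N\to\mathbb N$ such that the following holds for every height function $\phi$ and every $b\in\R$. If $x,y,x',y'\in H$ satisfy
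\[
\phi(x),\phi(x')\le b,\qquad\phi(y),\phi(y')\ge b+\theta,\qquad d_H(x,y),\,d_H(x',y')\le N,
\]
then $d_H(x,x')\le R(N)$.
\end{lem}

\begin{proof}
Let $r\ge0$ be given by acylindricity for $\epsilon=8$, and put $\theta=r+4$. For each $h\in H$ fix a geodesic $\lambda_h$ from $o$ to $ho$. On the geodesic $x\lambda_{x^{-1}y}$ choose points $p$ and $q$ of heights $b+1$ and $b+\theta-1$. Choose $p'$ and $q'$ on $x'\lambda_{x'^{-1}y'}$ in the same way.

We first show that $\rho(p,p')\le2$. By \eqref{eq:height}, both $(xo|p_-)_p$ and $(yo|p_+)_p$ are at least $1>2\delta$. Since $(xo|yo)_p=0$, two applications of \eqref{eq:hyp} give $(p_-|p_+)_p\le2\delta$. Likewise $(p_-|p_+)_{p'}\le2\delta$. As $p$ and $p'$ have the same height, $(p'|p_-)_p=(p'|p_+)_p$, and by \eqref{eq:hyp} this common value is at most $(p_-|p_+)_p+\delta$. Therefore
\[
\rho(p,p')=(p'|p_-)_p+(p'|p_+)_p-(p_-|p_+)_p+(p_-|p_+)_{p'}\le6\delta=2.
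\]
The same argument gives $\rho(q,q')\le2$.

Fix a finite $1$-dense subset of the union of the $\lambda_h$ with $d_H(\id_H,h)\le N$. Choose in it points $p_0,q_0,p_0',q_0'$ within distance $1$ of $x^{-1}p$, $x^{-1}q$, $x'^{-1}p'$, $x'^{-1}q'$, respectively. Then $\rho(p_0',q_0')\ge r$, and $k=x^{-1}x'$ satisfies
\[
\rho(kp_0',p_0)\le4,\qquad\rho(kq_0',q_0)\le4.
\]
If $k_1$ and $k_2$ satisfy these inequalities for the same four points, then $k_1^{-1}k_2$ moves $p_0'$ and $q_0'$ by at most $8$. So each of the finitely many quadruples allows only finitely many $k$. Thus $x^{-1}x'$ lies in a finite set that depends only on $N$.
\end{proof}

Let $u,v,\phi,\omega^\pm$ be as in Proposition \ref{prop:det}, and let $\gamma$ be a shortest path from $u$ to $v$. Put $\Theta=\theta+2$. We call a level $a\in\R$ \emph{$N$-thin} if the interval $J=[a-\Theta,a+\Theta]$ lies in $(\phi(u),0)$ or in $(0,\phi(v))$, and
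\[
|\gamma|_J+|\omega^-|_J+|\omega^+|_J\le N.
\]

\begin{lem}\label{lem:cut}
For every $N$ there is a constant $c(N)$ such that, for every $N$-thin level $a$, some $w\in G$ satisfies
\begin{gather*}
d(u,w)\le|\gamma|_{(-\infty,a)}+c(N),\qquad d(w,v)\le|\gamma|_{[a,\infty)}+c(N),\\
|w|\le M(|a|)+c(N).
\end{gather*}
\end{lem}

\begin{proof}
Note that no endpoint of the three paths has height in $J$.

\emph{Step 1: the visits to the level lie in one ball.} Since $\gamma$ crosses $J$, it has positions $x,y$ with $\phi(x)<a-\Theta$, $\phi(y)>a+\Theta$ and $d_H(x,y)\le N+1$. Let $z$ be a position of any of the three paths with $|\phi(z)-a|\le2$. Within $N$ steps, that path reaches a position $z'$ with height outside $J$.

If $\phi(z')>a+\Theta$, apply Lemma \ref{lem:narrow} to $(x,y)$ and $(z,z')$ with $b=a+2$. If $\phi(z')<a-\Theta$, apply it to $(x,y)$ and $(z',z)$ with $b=a-\Theta$. In both cases $z$ lies in the ball $\mathcal B\subset H$ with center $x$ and radius $R(N+1)+N$.

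\emph{Step 2: replaying one side of a path.} Let $I$ be $(-\infty,a)$ or $[a,\infty)$, and let $H_I$ be the set of points of $H$ with height in $I$. For $g\in\{u,\id_G,v\}$, put $\pi(g)=\bar g$ if $\phi(g)\in I$, and $\pi(g)=x$ otherwise.

Let $\alpha$ be one of the three paths, going from $g$ to $g'$. Let $k\in G$ have position $\pi(g)$ and the same lamps as $g$ on $H_I$. Let $k'\in G$ have position $\pi(g')$, the lamps of $g'$ on $H_I$, and the lamps of $k$ elsewhere. We claim that
\begin{equation}\label{eq:replay}
d(k,k')\le|\alpha|_I+c_0(N).
\end{equation}

The steps of $\alpha$ with height in $I$ form at most $N+1$ maximal runs, because a run that does not start at $g$ starts at a height within $1$ of $a$. Starting from $k$, perform these runs in order, with the same generators at the same positions. Use elements with trivial lamp configuration to move from $\pi(g)$ to the first run, from each run to the next, and from the last run to $\pi(g')$. By Step 1, each of these moves is trivial or joins two points of $\mathcal B$. If there is no run, then $\pi(g)=\pi(g')$ and no move is needed.

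Consider the lamp at a point $z$ with $|\phi(z)-a|>1$. Every step of $\alpha$ that changes it lies on the same side of $a$ as $z$. So all these steps are replayed, in order, if $z\in H_I$, and none is replayed otherwise. In both cases the lamp ends with the value $f_{k'}(z)$.

The lamps with $|\phi(z)-a|\le1$ are changed only by steps with height in $[a-2,a+2]$. There are at most $N$ such steps, and all are taken in $\mathcal B$. If $\alpha$ has none, the replay ends at $k'$. Otherwise the replay is in $\mathcal B$ at some moment: either it contains such a step, or a run starts or ends in $\mathcal B$, or it stays at $x$. We insert one correction at that moment.

For such a lamp $z$, let $P_1$ and $P_2$ be the products of the changes made by the replay before and after that moment, and write $f_{k'}(z)=f_k(z)P$. The required correction at $z$ is $P_1^{-1}PP_2^{-1}$. It is a product of at most $2N$ lamp values of generators and their inverses, and it is trivial unless $z$ is within distance $1$ of $\mathcal B$.

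We have written $k^{-1}k'$ as a product of $|\alpha|_I$ generators and at most $N+3$ further elements. These belong to a finite subset of $G$ that depends only on $N$. This proves \eqref{eq:replay}.

\emph{Step 3: conclusion.} Let $w$ have position $x$, the lamps of $v$ at heights below $a$, and the lamps of $u$ at all other heights. Applying \eqref{eq:replay} to $\gamma$ with $I=(-\infty,a)$ and $k=u$ gives the first inequality. Taking $I=[a,\infty)$ and $k=w$ gives the second.

For the third, start from $k=\id_G$ and apply \eqref{eq:replay} twice. If $a>0$, use first $\omega^+$ with $I=(-\infty,a)$ and then $\omega^-$ with $I=[a,\infty)$. If $a<0$, use them in the opposite order. In both cases we arrive at $w$, so
\[
|w|\le|\omega^+|_{(-\infty,a)}+|\omega^-|_{[a,\infty)}+2c_0(N)\le M(|a|)+2c_0(N).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:det}]
Write $\Psi=|u|+|v|-d(u,v)\ge0$ and $\Gamma(t)=|\gamma|_{[-t,t]}$. Put
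\[
N=\lceil68K\Theta\rceil,\qquad c=c(N),\qquad\tau=B/K+12\Theta+4c.
\]
We claim that for every $t\ge\tau$,
\begin{equation}\label{eq:induction}
\Gamma(2t)\le14Kt\quad\Longrightarrow\quad\Psi+\Gamma(t)\le6Kt+4c.
\end{equation}

Assume the left side. Since $M(2t)\le3Kt$, the three paths have at most $17Kt$ steps with height in $[-2t,2t]$. Suppose first that $\phi(v)>2t$. The interval $(t,2t)$ contains $\lfloor t/(3\Theta)\rfloor\ge t/(4\Theta)$ disjoint closed intervals of length $2\Theta$. The midpoint of one of them is $N$-thin. Lemma \ref{lem:cut} then gives $w_+\in G$ with
\[
|w_+|\le3Kt+c,\qquad d(w_+,v)\le|\gamma|_{(t,\infty)}+c.
\]
If instead $\phi(v)\le2t$, then every height is at most $2t$. Hence $|v|\le M(2t)$, and $w_+=v$ satisfies the same inequalities. In the same way we find $w_-\in G$ with
\[
|w_-|\le3Kt+c,\qquad d(u,w_-)\le|\gamma|_{(-\infty,-t)}+c.
\]
Since $\gamma$ has $d(u,v)$ steps,
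\[
|u|+|v|\le d(u,w_-)+|w_-|+|w_+|+d(w_+,v)\le d(u,v)-\Gamma(t)+6Kt+4c.
\]
This proves \eqref{eq:induction}.

As $6Kt+4c\le7Kt$ for $t\ge\tau$, the bound $\Gamma(t)\le7Kt$ passes from $2t$ to $t$. It holds at $t=2^j\tau$ for large $j$, because $\gamma$ is finite. Hence it holds for all $j\ge0$. Now \eqref{eq:induction} at $t=\tau$ gives $\Psi\le6K\tau+4c=6B+C(K)$.
\end{proof}

\section{Bounds on the tail of the defect and the limit theorems}\label{sec:final}

From now on $\mu$ has a finite first moment and a non-elementary projection $\bar\mu$ to $H$. Let $\mu_T$ be $\mu$ conditioned on $\{|g|\le T\}$. Its first moment is at most that of $\mu$. We say that an estimate is \emph{stable under truncation} if it holds, with the same constants, for $\mu$ and for all $\mu_T$ with $T\ge T_0$, where $T_0$ is fixed in the proof of Lemma \ref{lem:escape}.

\begin{thm}\label{thm:tail}
For $K\ge1$ and $m,n\ge0$, put
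\[
W^-=\max_{0\le j\le m}(L_m-L_{m-j}-Kj),\qquad W^+=\max_{0\le j\le n}(L_{m+j}-L_m-Kj).
\]
There is a constant $C_K$ such that, for all $m,n$ and all $s\ge0$,
\[
\Pb\big(\Psi_{m,n}>6(W^-+W^+)+s\big)\le C_Ke^{-s/C_K}.
\]
This estimate is stable under truncation.
\end{thm}

To verify the hypothesis of Proposition \ref{prop:det}, we first show that the walk escapes from any given point of $X$, and then from any given geodesic issuing from $o$.

\begin{lem}\label{lem:escape}
There are $C,\kappa_0>0$ such that $\E e^{-\rho(x,\bar Z_ny)}\le Ce^{-\kappa_0n}$ for all $x,y\in X$ and $n\ge0$. This estimate is stable under truncation.
\end{lem}

\begin{proof}
For finite discrete measures $\nu,\nu'$ on $X$, put
\[
\En(\nu,\nu')=\sum_{x,y}e^{-\rho(x,y)}\nu(x)\nu'(y),\qquad\En(\nu)=\En(\nu,\nu).
\]
Isometries preserve the energy $\En(\nu)$, and a point mass has energy $1$.

\emph{Step 1.} We show that
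\begin{equation}\label{eq:CS}
\En(\nu,\nu')\le2\sqrt{\En(\nu)\En(\nu')}.
\end{equation}
Let $\tilde\nu(x)=e^{-\rho(o,x)}\nu(x)$ and $U_t(x)=\{y:(x|y)_o\ge t\}$. Let $I_t(\nu,\nu')$ be the sum of $\tilde\nu(x)\tilde\nu'(y)$ over the pairs of atoms with $y\in U_t(x)$. Then
\[
\En(\nu,\nu')=\int_\R2e^{2t}I_t(\nu,\nu')\,dt.
\]
For these pairs, \eqref{eq:hyp} gives $U_t(y)\subset U_{t-\delta}(x)$ and $U_t(x)\subset U_{t-\delta}(y)$. By the Cauchy--Schwarz inequality, with sums over the same pairs,
\begin{align*}
I_t(\nu,\nu')^2&\le\Big(\sum\tilde\nu(x)\tilde\nu'(y)\frac{\tilde\nu(U_t(y))}{\tilde\nu'(U_t(x))}\Big)\Big(\sum\tilde\nu(x)\tilde\nu'(y)\frac{\tilde\nu'(U_t(x))}{\tilde\nu(U_t(y))}\Big)\\
&\le I_{t-\delta}(\nu,\nu)\,I_{t-\delta}(\nu',\nu').
\end{align*}
Integrating in $t$ and using Cauchy--Schwarz again gives \eqref{eq:CS}, since $e^{2\delta}\le2$.

\emph{Step 2.} Take $\mathcal S$ and $n_0$ from Proposition \ref{prop:schottky}, with $\eta=1/100$ and $D_0=3C_0+3$. Let $\zeta$ be the uniform measure on $\mathcal S$. We show that
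\begin{equation}\label{eq:contract}
\En(\zeta*\nu)\le\tfrac12\En(\nu).
\end{equation}
Let $\nu_s$ be the restriction of $\nu$ to $O_s=\{x:(x|s^{-1}o)_o>C_0\}$. Each point lies in $O_s$ for a proportion at most $\eta$ of the $s\in\mathcal S$. So the average of $\En(\nu_s)$ is at most $\eta\En(\nu)$.

Call a pair $(s,t)\in\mathcal S^2$ good if $(so|to)_o\le C_0$. A proportion at least $1-\eta$ of the pairs are good. If $x\notin O_s$, then
\[
\rho(o,sx)\ge\rho(o,x)+D_0-2C_0,\qquad(sx|so)_o\ge D_0-C_0>C_0+2\delta.
\]
If moreover $y\notin O_t$ and $(s,t)$ is good, two applications of \eqref{eq:hyp} give $(sx|ty)_o\le C_0+2\delta$. Hence
\[
\rho(sx,ty)\ge\rho(o,x)+\rho(o,y)+2D_0-6C_0-4\delta\ge\rho(x,y)+4.
\]
By \eqref{eq:CS}, a good pair therefore satisfies
\[
\En(s\nu,t\nu)\le2\sqrt{\En(\nu)}\Big(\sqrt{\En(\nu_s)}+\sqrt{\En(\nu_t)}\Big)+e^{-4}\En(\nu),
\]
while every pair satisfies $\En(s\nu,t\nu)\le2\En(\nu)$. Averaging over the pairs gives $\En(\zeta*\nu)\le(4\sqrt\eta+e^{-4}+2\eta)\En(\nu)$, which implies \eqref{eq:contract}.

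\emph{Step 3.} Write each element of $\mathcal S$ as the projection of a product of $n_0$ elements of the support of $\mu$, and let $T_0$ bound the lengths of all the factors. There is $\beta\in(0,1)$ with $\bar\mu^{*n_0}\ge\beta\zeta$, and such that the same holds for every $\mu_T$ with $T\ge T_0$.

We may thus sample each block of $n_0$ projected increments by tossing a coin, using $\zeta$ with probability $\beta$ and a remainder law otherwise. The number $N$ of blocks that use $\zeta$ is binomial with parameters $\lfloor n/n_0\rfloor$ and $\beta$. Condition on the coins, on the other blocks and on the final incomplete block. The conditional law of $\bar Z_ny$ is obtained from a point mass by isometries and $N$ convolutions with $\zeta$, so its energy is at most $2^{-N}$. Pairing it with the point mass at $x$ in \eqref{eq:CS} gives
\[
\E e^{-\rho(x,\bar Z_ny)}\le2\,\E2^{-N/2}=2\big(1-\beta+\beta/\sqrt2\big)^{\lfloor n/n_0\rfloor}.\qedhere
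\]
\end{proof}

\begin{lem}\label{lem:geodesic}
There are $C>0$ and $\kappa\in(0,1]$ such that $\E e^{-\rho(\bar Z_ny,\lambda)}\le Ce^{-\kappa n}$ for all $n\ge0$, all $y\in X$ and all geodesic segments $\lambda$ starting at $o$. The same holds with $\bar Z_n^{-1}$ in place of $\bar Z_n$. Both estimates are stable under truncation.
\end{lem}

\begin{proof}
Put $r=e^{\kappa_0n/2}$, and parametrize $\lambda$ by arc length. Its points $\lambda(i)$ with integer parameter are $1$-dense in it. If $L_n\le r$, then $|\rho(o,\bar Z_ny)-\rho(o,y)|\le r$, so $\rho(\bar Z_ny,\lambda(i))>r$ whenever $|i-\rho(o,y)|>2r$. At most $4r+1$ indices $i$ remain, and they are not random. By Markov's inequality and Lemma \ref{lem:escape},
\[
\E e^{-\rho(\bar Z_ny,\lambda)}\le\frac{n\,\E\xi}{r}+e^{1-r}+e(4r+1)Ce^{-\kappa_0n}.
\]
This decays exponentially in $n$. The proof also applies to $\bar Z_n^{-1}$, because $\rho(x,\bar Z_n^{-1}y)=\rho(\bar Z_nx,y)$.
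\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Let $u=g_m^{-1}\cdots g_1^{-1}$ and $v=g_{m+1}\cdots g_{m+n}$, so that $\Psi_{m,n}=|u|+|v|-d(u,v)$. Fix a shortest word for each element of $G$. Concatenating the words of the factors of $u$, and of $v$, gives paths $\omega^-$ and $\omega^+$ from $\id_G$. We call the part that spells the $k$-th factor the \emph{$k$-th piece}. Let $\phi$ have poles $p_-=\bar uo$ and $p_+=\bar vo$.

\emph{Step 1: the $k$-th piece has height at least of order $k$.} Let $\lambda$ be a geodesic from $o$ to $p_-$, chosen as a function of $u$. Let $Y_k$ be the sum of $e^{-\rho(zo,\lambda)}$ over the steps in the pieces $j\ge k$ of $\omega^+$, where $z$ is the position at which the step is taken.

The positions in the $j$-th piece have the form $\bar g_{m+1}\cdots\bar g_{m+j-1}h$, where $h$ runs through a list of $\xi_{m+j}$ elements determined by $g_{m+j}$. Conditioning on $u$ and $g_{m+j}$ and applying Lemma \ref{lem:geodesic}, we get
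\[
\E Y_k\le\sum_{j\ge k}C\,\E\xi\,e^{-\kappa(j-1)}\le C'e^{-\kappa k}.
\]
So $2eY_k\le e^{-\kappa k/2}$ outside an event of probability at most $Ce^{-\kappa k/2}$. Assume that this inequality holds and that $k>4/\kappa$.

Let $p\in\lambda$ be at distance $(p_-|p_+)_o$ from $o$. Then $(o|p_-)_p=0$ and $(o|p_+)_p=(p_-|p_+)_p$. By \eqref{eq:hyp} and \eqref{eq:height},
\[
(p_-|p_+)_p\le\delta\qquad\text{and}\qquad\phi(p)\ge-\delta.
\]
Consecutive positions $z,z'$ of $\omega^+$ satisfy $(zo|z'o)_p\ge\rho(zo,\lambda)-1$. Consider a step of the $k$-th piece, taken at $z$. Applying \eqref{eq:chain} to the rest of $\omega^+$ gives $e^{-(zo|p_+)_p}\le2eY_k$. Hence $(zo|p_+)_p\ge\kappa k/2>2\delta$, and \eqref{eq:hyp} forces $(zo|p_-)_p\le2\delta$. By \eqref{eq:height},
\[
\phi(z)\ge\kappa k/2-3\delta>\kappa k/4.
\]
Exchanging the roles of $u$ and $v$ gives the corresponding statement for $\omega^-$ and $-\phi$.

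\emph{Step 2: counting steps.} Let $\Upsilon$ be the largest $k$ such that the $k$-th piece of $\omega^+$ has a step of height at most $\kappa k/4$, or the $k$-th piece of $\omega^-$ has a step of height at least $-\kappa k/4$. Put $\Upsilon=0$ if there is no such $k$. By Step 1 and a union bound, $\Pb(\Upsilon\ge k)\le Ce^{-\kappa k/2}$.

Every step counted by $M(t)$ belongs to a piece of index at most $\Upsilon+4t/\kappa$. The first $j$ pieces of $\omega^\pm$ have at most $Kj+W^\pm$ steps. Therefore
\[
M(t)\le(8K/\kappa)\,t+2K\Upsilon+W^-+W^+\qquad\text{for all }t\ge0.
\]
Proposition \ref{prop:det} gives
\[
\Psi_{m,n}\le6(W^-+W^+)+12K\Upsilon+C(8K/\kappa),
\]
and the estimate follows. The measure entered the constants only through Lemma \ref{lem:geodesic} and an upper bound on $\E\xi$, so the estimate is stable under truncation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dev}]
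Let $K\ge\E\xi+1$ and $W=\sup_{j\ge0}(L_j-Kj)$. Both $W^-$ and $W^+$ are stochastically dominated by $W$. Theorem \ref{thm:tail} thus gives
\begin{equation}\label{eq:F}
F(s)\le2\,\Pb(W>s/18)+C_Ke^{-s/(3C_K)}.
\end{equation}
The first assertion follows from Proposition \ref{prop:queue}. If $\mu$ has an exponential moment, choose $t>0$ with $\E e^{t(\xi-K)}<1$. Then $\E e^{tW}\le\sum_{j\ge0}(\E e^{t(\xi-K)})^j<\infty$, which gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, except for \textup{(c)}$\Rightarrow$\textup{(a)}]
Lemma \ref{lem:escape} and Jensen's inequality give $\E|Z_n|\ge\E\rho(o,\bar Z_no)\ge\kappa_0n-\log C$, so $\ell>0$. Clearly (b) implies (c).

Assume (a). By Theorem \ref{thm:dev}, condition \eqref{eq:standing} holds, and $\sup_{m,n}\E\Psi_{m,n}^{p-1}<\infty$ whenever $p\ge2$ and $\E\xi^p<\infty$. Theorem \ref{thm:criterion} gives (b), as well as (ii) for $p\ge2$. For $p<2$, statement (ii) follows by uniform integrability. Statement (iii) is Proposition \ref{prop:sigma}, and the first part of (i) is \eqref{eq:mean}.

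It remains to check the hypothesis of Proposition \ref{prop:donsker}. Apply Theorem \ref{thm:tail} with $K=\E\xi+1$ to each triple $i\le k\le j\le n$. By a union bound, with probability tending to $1$,
\[
\Psi_n^*\le12\max_{0\le i\le j\le n}\big(L_j^\circ-L_i^\circ-(j-i)\big)+(\log n)^2.
\]
We now use Donsker's theorem for $(L_j^\circ)$. With probability tending to $1$, all the terms with $j-i\ge n^{2/3}$ are negative. The maximum of the other terms is $o(\sqrt n)$ in probability, by asymptotic equicontinuity. Hence $\Psi_n^*/\sqrt n\to0$ in probability.
\end{proof}

\subsection{The case of infinite variance}\label{sec:infinite}
We now assume that $\E\xi<\infty=\E\xi^2$. We write $\Pb_T$, $\E_T$ and $\V_T$ for the walk driven by $\mu_T$. Up to time $n$, it is the $\mu$-walk conditioned on $\max_{i\le n}\xi_i\le T$. As $T\to\infty$,
\[
v_T:=\V_T(\xi)\sim\E_T\xi^2\sim\E[\xi^2;\xi\le T]\longrightarrow\infty.
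\]
The next lemma says that the total defect fluctuates much less than $L_n$.

\begin{lem}\label{lem:negligible}
We have $\displaystyle\lim_{T\to\infty}\,\sup_{n\ge1}\frac{\V_T(L_n-Q_n)}{nv_T}=0$.
\end{lem}

\begin{proof}
Let $D_T$ be the integral in \eqref{eq:standing} for $\mu_T$. By Lemma \ref{lem:variance} with $\mm=\E\xi+1$, it suffices to show that $D_T$ and $(\E_T\xi^{3/2})^2$ are $o(v_T)$.

Inequality \eqref{eq:F} holds for $\mu_T$, with $C_K$ independent of $T\ge T_0$. Together with Proposition \ref{prop:queue}, it gives
\[
D_T\le\frac{18\,v_T}{K-\E\xi}+3C_K^2.
\]
Letting $T\to\infty$ and then $K\to\infty$ shows that $D_T=o(v_T)$. Next, for every $r>0$, the Cauchy--Schwarz inequality gives
\[
\E_T\xi^{3/2}\le r^{3/2}+\big(\E_T[\xi;\xi>r]\big)^{1/2}\big(\E_T\xi^2\big)^{1/2}.
\]
Letting $T\to\infty$ and then $r\to\infty$ shows that $\E_T\xi^{3/2}=o(\sqrt{v_T})$.
\end{proof}

\begin{proof}[Proof of \textup{(c)}$\Rightarrow$\textup{(a)} in Theorem \ref{thm:main}]
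We show that (c) fails when $\E\xi^2=\infty$. There are arbitrarily large $T$ with $\Pb(\xi>T)\le\frac23\Pb(\xi>T/2)$. Otherwise $\Pb(\xi>2^j)$ would be at least a positive multiple of $(2/3)^j$, contradicting $\E\xi<\infty$. Let $T\to\infty$ through such values, and put $n=\lceil16T^2/v_T\rceil$. Then
\[
\Pb(\xi>T)\le2\,\Pb(T/2<\xi\le T)\le8T^{-2}\,\E[\xi^2;\xi\le T]=O(1/n).
\]
So $\Pb(\max_{i\le n}\xi_i\le T)\ge c$ for some $c>0$ independent of $T$.

Since $\E_T|\xi-\E_T\xi|^3\le Tv_T$, the Berry--Esseen theorem shows that, under $\Pb_T$, the distribution function of the standardized sum $L_n$ is within $T/\sqrt{nv_T}\le1/4$ of that of $\mathcal N$. Thus $L_n$ lies in any given interval of length $o(\sqrt{nv_T})$ with $\Pb_T$-probability at most $\frac12+o(1)$. By Lemma \ref{lem:negligible} and Chebyshev's inequality, the same holds for $Q_n$.

As $v_T\to\infty$, for any numbers $c_n$ and any fixed $r>0$ we obtain
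\[
\Pb(|Q_n-c_n|>r\sqrt n)\ge c\,\Pb_T(|Q_n-c_n|>r\sqrt n)\ge c/3
\]
once $T$ is large enough. Hence $(Q_n-c_n)/\sqrt n$ is not tight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
The classical description of domains of attraction \cite[Chapter XVII.5]{Feller} gives $a_n\to\infty$,
\[
\lim_{r\to\infty}\limsup_{n\to\infty}n\,\Pb(\xi>ra_n)=0,\qquad\text{and}\qquad\sup_n\frac{n\,\E[\xi^2;\xi\le ra_n]}{a_n^2}<\infty\quad\text{for each }r>0.
\]
Fix $\epsilon\in(0,\frac14)$. Choose $r$ such that $\max_{i\le n}\xi_i\le T:=ra_n$ with probability at least $1-\epsilon$ for all large $n$. Lemma \ref{lem:negligible} gives $\V_T(L_n-Q_n)=o(a_n^2)$. So for large $n$ there is a deterministic interval of length $\epsilon a_n$ that contains $L_n-Q_n$ with $\Pb$-probability at least $1-2\epsilon>\frac12$.

This interval contains every median $m_n$ of $L_n-Q_n$. Since $\epsilon$ is arbitrary, $(L_n-Q_n-m_n)/a_n\to0$ in probability. The theorem follows with $c_n=b_n-m_n$.
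\end{proof}

\end{document}
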